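\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Curvature Schr\"odinger operators in low codimension]
{Spheres, Clifford tori and the second eigenvalue of curvature
Schr\"odinger operators in codimension one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $-\Delta-\alpha|h|^2-\beta|H|^2$, with $\alpha\ge0$ and
$4\alpha+\beta\ge0$, on closed orientable surfaces immersed in a space form.
El Soufi proved that round spheres maximize its normalized second eigenvalue,
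whatever the genus, when $6\alpha+\beta\ge2$. We show that the coefficient $6$
can be replaced by $4(\pi-1)/(\pi-2)\approx7.504$ in codimension one if
$4\alpha+\beta\ge\frac54$, and in codimension two if $4\alpha+\beta\ge\frac74$.
This coefficient is optimal: beyond it, Clifford tori overtake the sphere.
For the remaining parameters we obtain a smaller improvement.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Schr\"odinger operators whose potential is quadratic in the principal curvatures
of a surface govern the stability of interfaces and the motion of a quantum
particle confined to a thin layer. Since the work of Harrell and Loss \cite{HL}
and of El Soufi and Ilias \cite{EI2}, it is known that a large enough potential
of this type makes the round sphere a maximizer of the second eigenvalue among
surfaces of all genera. This paper is about how large the potential must be.

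Let $N^n(c)$ be the simply connected space form of dimension $n$ and curvature
$c$. Throughout, $X:M\to N^n(c)$ is a smooth immersion of a closed connected
orientable surface of genus $\gamma$, with area $|X(M)|$, second fundamental form
$h_X$ and mean curvature vector $H_X=\frac12\operatorname{trace}h_X$. We denote by
$\lambda_1<\lambda_2\le\cdots$ the eigenvalues of
$$L_{X,\alpha,\beta}=-\Delta_X-\alpha|h_X|^2-\beta|H_X|^2,$$
and we set
$$t=4\alpha+\beta,\qquad
\F(X)=\big(\lambda_2(L_{X,\alpha,\beta})-(2\alpha+\beta)c\big)\,|X(M)|.$$
On round (that is, totally umbilic) spheres, $\F$ equals $4\pi(2-t)+8\pi\alpha$.
The isoperimetric inequality under study is therefore
\begin{equation}\label{iso}
\F(X)\le 4\pi(2-t)+8\pi\alpha .
\end{equation}
It says that $\lambda_2(L_{X,\alpha,\beta})$ is at most the second eigenvalue of a
round sphere of the same area. It keeps a meaning when $c>0$ and
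$|X(M)|>4\pi/c$, although no such sphere exists in that case.

El Soufi \cite[Theorem 3]{E} proved \eqref{iso} for $t\ge0$ in each of the
following situations: $\gamma=0$; $\gamma$ is even, $\alpha\ge0$ and
$8\alpha+\beta\ge2$; $\gamma$ is odd, $\alpha\ge0$ and
$4\frac{2\gamma+1}{\gamma+1}\alpha+\beta\ge2$. Thus \eqref{iso} holds for all
genera if $t\ge0$, $\alpha\ge0$ and $6\alpha+\beta\ge2$.

A necessary condition comes from one of the examples of \cite{E}. By a
\emph{Clifford torus of $N^n(c)$} we mean the minimal Clifford torus of a totally
umbilic $3$-sphere of $N^n(c)$. Such tori exist when $n\ge4$, and when $n=3$ and
$c>0$. They satisfy $\F=2\pi^2(2-t)$, so they obey \eqref{iso} if and only if
$\alpha\ge\frac{\pi-2}4(2-t)$, that is,
\begin{equation}\label{cond}
\kappa\,\alpha+\beta\ge2,\qquad\text{where}\quad
\kappa=\frac{4(\pi-1)}{\pi-2}\approx7.504 .
\end{equation}
Our main result is that, in codimension one and two, this condition is also
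sufficient on a whole range of parameters. Put
$$t_3=\tfrac54,\qquad t_4=\tfrac74 .$$

\begin{theorem}\label{main}
Let $n\in\{3,4\}$, $\alpha\ge0$ and $4\alpha+\beta\ge t_n$. If
$\kappa\alpha+\beta\ge2$, then \eqref{iso} holds for every closed orientable
surface $X:M\to N^n(c)$. If $\kappa\alpha+\beta<2$, it fails for Clifford tori.

When $\kappa\alpha+\beta\ge2$ and $4\alpha+\beta<2$, equality holds in
\eqref{iso} if and only if $X$ is a round sphere, or $\kappa\alpha+\beta=2$ and
$X$ is a Clifford torus.
\end{theorem}

This follows from the solution of the maximization problem in positive genus.

\begin{theorem}\label{cliff}
Let $n\in\{3,4\}$ and let $\alpha,\beta\in\R$ satisfy $t_n\le4\alpha+\beta<2$.
Assume either that $\gamma=1$, or that $\gamma\ge2$ and $\kappa\alpha+\beta\ge2$.
Then every immersion $X:M\to N^n(c)$ satisfies
$$\F(X)\le2\pi^2(2-4\alpha-\beta),$$
with equality if and only if $X$ is a Clifford torus.
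\end{theorem}

\begin{remark}
\begin{itemize}
\item The restriction on the codimension is essential. The minimal equilateral
torus of $\Sp^5\subset\R^6$ has $\F=\frac{4\pi^2}{\sqrt3}(2-t)$. Hence the
conclusions of both theorems fail in $\Sp^5$ and in $\R^6$ for every $t<2$.
\item The optimality of $\kappa$ concerns $N^4(c)$ for all $c$, in particular
$\R^4$, and $N^3(c)$ for $c>0$. We do not claim it for $\R^3$ or $\mathbb H^3$.
\item For $t\ge2$ the problem is of a different nature. There, the inequality of
Theorem \ref{cliff} for tori in $N^3(c)$ follows at once from Lemma \ref{basic}
below and the theorem of Marques and Neves \cite{MN}. The characterizations of tori
by the second eigenvalue of the Jacobi operator in \cite{Me,BCMN} also belong to
that range.
\end{itemize}
\end{remark}

For smaller values of $t$ we prove the following. Its hypothesis is still weaker
than $6\alpha+\beta\ge2$.

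\begin{theorem}\label{small}
Let $n\in\{3,4\}$ and $0\le t\le t_n$. Then \eqref{iso} holds for every closed
orientable surface $X:M\to N^n(c)$ provided that
\begin{equation}\label{cond2}
\alpha\ge\frac{\pi-2}{4}(2-t)
+\frac\pi2\Big(\frac2{\sqrt3}-1\Big)\Big(1-\frac t{t_n}\Big).
\end{equation}
\end{theorem}

Condition \eqref{cond2} is optimal at $t=t_n$. It is also optimal at $t=0$, since
the flat equilateral torus embeds homothetically in $\Sp^3$ as a Hopf torus
\cite{P} and then has $\F=8\pi^2/\sqrt3$. We have not determined the optimal
condition for $0<t<t_n$.

For $\beta=0$, let $\alpha_X$ be the bifurcation value introduced in \cite{E}: the
least $\alpha_0\ge0$ such that $X$ satisfies \eqref{iso} for all
$\alpha\ge\alpha_0$. The uniform bound obtained there is $\alpha_X\le\frac13$.

\begin{corollary}\label{cor}
Let $X:M\to N^n(c)$ be a closed orientable surface.
\begin{enumerate}
\item[i)] If $n=3$, then $\alpha_X<0.279$.
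\item[ii)] If $n=4$, then $\alpha_X<0.302$.
\item[iii)] If $\gamma\ne1$, then
$\alpha_X\le\frac{\pi-2}{2(\pi-1)}\approx0.2665$, for any $n$.
\end{enumerate}
\end{corollary}

The number in iii) is the bifurcation value of the Clifford torus. Whether it also
bounds $\alpha_X$ for all tori in $N^3(c)$ is left open, since it corresponds to
$t\approx1.066<t_3$.

The proofs start, as in \cite{E,EI2}, from the trial functions of Hersch \cite{H}
and Li and Yau \cite{LY}. For tori we use the upper bound of Kang \cite{K}, which
is based on \cite{EIR} and \cite{B}. It has to be compensated by a lower bound for
the Willmore energy. The Fourier method of Montiel and Ros \cite{MR} gives such a
bound, optimal in $\Sp^5$, but it is too weak near the equilateral conformal class.
The main new step is to improve it in $\Sp^4$ by a dimension count, and in $\Sp^3$
by observing that the closed geodesics of the flat torus in one of its three
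shortest directions have linked images. (The best constants for the problem of
\cite{MR} in these two spheres are stated to be unknown in \cite{B}.) In genus
$3$, $5$ and $7$ we extend a construction of Ros \cite{R} and of Karpukhin and
Vinokurov \cite{KV} to the whole osculating flag of the canonical curve. Their
bounds would suffice in genus $3$ and $7$, but not in genus $5$.

\section{Proofs of the results}

Let $W=\int_M(|H_X|^2+c)\,v_X$. By a \emph{conformal image} of $X$ we mean its
composition $\tilde X$ with a conformal embedding of $N^n(c)$ into $\Sp^n$. We
recall from \cite{LY} (see also \cite{E}) that
\begin{equation}\label{will}
W=\int_M(1+|H_{\tilde X}|^2)\,v_{\tilde X}\ge|\tilde X(M)|,
\end{equation}
that $W\ge4\pi$, and that $W\ge8\pi$ if $X$ is not an embedding. We also use
Hersch's lemma \cite{H,LY}: a finite measure without atoms on a sphere can be
pushed by a conformal transformation to one whose center of mass is $0$.

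Let $B$ be the infimum of the numbers $\Lambda$ with the following property: for
every smooth $u>0$ on $M$ there is a smooth map $\Phi$ from $M$ to a unit sphere
such that $\int_Mu\Phi=0$ and $\int_M|d\Phi|^2\le\Lambda$. It depends only on the
conformal class induced by $X$. The first lemma is the argument of \cite{E,EI2}.

\begin{lemma}\label{basic}
One has $B\le2W$ and $\F(X)\le B-tW+8\pi\alpha(1-\gamma)$.
\end{lemma}

\begin{proof}
The first inequality follows from Hersch's lemma and \eqref{will}. Let
$V=\lambda_2(L_{X,\alpha,\beta})+\alpha|h_X|^2+\beta|H_X|^2$. The Gauss equation
$|h_X|^2=4|H_X|^2+2c-2K_X$ gives
\begin{equation}\label{V}
V=\frac{\F(X)}{|X(M)|}+t(|H_X|^2+c)-2\alpha K_X ,
\end{equation}
so that $\int_MV=\F(X)+tW-8\pi\alpha(1-\gamma)$. Let $u>0$ be a first
eigenfunction of $L_{X,\alpha,\beta}$. If $\int_Mu\Phi=0$, each component of
$\Phi$ satisfies $\int_MV\Phi_i^2\le\int_M|d\Phi_i|^2$. Summing over $i$, we get
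$\int_MV\le B$.
\end{proof}

\begin{lemma}\label{genus}
If $\gamma\ge2$, then $B<8\pi\big(1+(\frac\pi2-1)\gamma\big)$.
\end{lemma}

\begin{proof}
There is a nonconstant meromorphic function on $M$ of degree at most
$[\frac{\gamma+3}2]$, hence $B\le8\pi[\frac{\gamma+3}2]$ (see \cite{YY,EI1}).
Since $\frac\pi2-1>\frac59$, this settles all cases except $\gamma=3,5,7$. For
these we show that, for all real $m_1\ge\dots\ge m_\gamma$ with sum $0$ and not all
zero,
\begin{equation}\label{flag}
B\le4\pi(\gamma-1)\,
\frac{\sum_{j<\gamma}j(j+1)(m_j-m_{j+1})^2}{\sum_jm_j^2}.
\end{equation}

Write a basis of the holomorphic $1$-forms locally as $\xi(z)\,dz$, with
$\xi(z)\in\C^\gamma$. Then $\xi_j=\xi\wedge\xi'\wedge\dots\wedge\xi^{(j-1)}$ is a
nonzero holomorphic section of $\mathcal K^{j(j+1)/2}\otimes\Lambda^j\C^\gamma$,
where $\mathcal K$ is the canonical bundle. It defines a holomorphic map $F_j$ from
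$M$ to the Grassmannian of $j$-planes, of degree $d_j\le j(j+1)(\gamma-1)$. Let
$\Pi_j$ be the orthogonal projection onto $F_j$. In the Hilbert--Schmidt norm,
$\int_M|d\Pi_j|^2=4\pi d_j$. The traceless Hermitian matrix
$$\Phi=m_\gamma I+\sum_{j<\gamma}(m_j-m_{j+1})\Pi_j$$
has eigenvalues $m_1,\dots,m_\gamma$, so $|\Phi|^2=\sum m_j^2$. Derivatives of
sections of $F_j$ lie in $F_{j+1}$. Therefore, in a unitary frame adapted to the
flag, the only nonzero entries of $d\Pi_j$ are $(j,j+1)$ and $(j+1,j)$. The
$d\Pi_j$ are thus mutually orthogonal and
$\int_M|d\Phi|^2=4\pi\sum d_j(m_j-m_{j+1})^2$.

Given $u>0$, it remains to choose the basis so that $\int_Mu\Phi=0$. We use the
usual convexity argument for moment maps. For $g\in SL(\gamma,\C)$, set
$$\Psi(g)=\sum_{j<\gamma}(m_j-m_{j+1})\int_Mu\log\frac{|g\xi_j|}{|\xi_j|}.$$
Let $Z$ be traceless Hermitian of norm $1$, with eigenvalues
$z_1\ge\dots\ge z_\gamma$. The function $s\mapsto\Psi(e^{sZ})$ is convex and
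vanishes at $0$. Moreover $|e^{sZ}\xi_j|\ge e^{s(z_1+\dots+z_j)}|w_j|$, where $w_j$
is the Wronskian of the first $j$ coordinates of $\xi$ in a unitary eigenbasis of
$Z$. As $w_j\not\equiv0$ and $z_1+\dots+z_j>0$ for $j<\gamma$, we get
$\Psi(e^{sZ})\to+\infty$ when $s\to+\infty$. By convexity and compactness, there is
$s_0$ such that $\Psi(e^{sZ})>0$ for all such $Z$ and all $s\ge s_0$. Since $\Psi$
is invariant under left multiplication by $SU(\gamma)$, it attains its minimum at
some $g$. Replace $\xi$ by $g\xi$. The vanishing of the differential then reads
$\int_Mu\operatorname{trace}(Z\Phi)=0$ for all $Z$. This proves \eqref{flag}.

For $\gamma=3,5,7$, take $(m_j)$ equal to
$$(11,-4,-7),\qquad(10,1,-3,-4,-4),\qquad(8,1,-1,-2,-2,-2,-2).$$
Then $B/8\pi$ is at most $\frac{84}{31}<2.710$, $\frac{270}{71}<3.803$ and
$\frac{201}{41}<4.903$ respectively, whereas $1+(\frac\pi2-1)\gamma$ exceeds
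$2.712$, $3.853$ and $4.995$.
\end{proof}

We turn to tori. Up to a conformal diffeomorphism,
$$M=\R^2/\big(\Z(1,0)\oplus\Z(a,b)\big),\qquad
0\le a\le\tfrac12,\quad b>0,\quad a^2+b^2\ge1 .$$
We set
$$U=\frac{a^2+b^2+2}{3b},\qquad S=a^2+b^2+1-a,\qquad
r=\frac aS\in\big[0,\tfrac13\big].$$
We write $\av{F}$ for the mean value of $F$ with respect to the flat metric, and
$\|F\|^2=\av{|F|^2}$.

\begin{lemma}[\cite{K}]\label{kang}
One has $B\le4\pi^2U$. If $b\ge\frac32$, then $B<4\pi^2$.
\end{lemma}

\begin{proof}
We recall the argument. For $\frac23\le\rho<1$, the map
$$\Phi(x_1,x_2)=\big(\sqrt\rho\,e^{2\pi ix_2/b},\
\sqrt{1-\rho}\,e^{2\pi i(x_1-ax_2/b)}\big)\in\Sp^3$$
has constant energy density, and
$\int_M|d\Phi|^2=\frac{4\pi^2}b\big(\rho+(1-\rho)(a^2+b^2)\big)$. A conformal
transformation of $\Sp^3$ multiplies this density by
$(1-|v|^2)(1-v\cdot\Phi)^{-2}$ for some $|v|<1$. The mean of this factor does not
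depend on $(a,b)$. By Bryant's theorem (\cite{B}; see \cite[Lemma 2.1]{K}), it is
at most $2/(3\sqrt3\,\rho\sqrt{1-\rho})$. With Hersch's lemma, the choice
$\rho=\frac23$ gives $B\le4\pi^2U$. For $b\ge\frac32$, the choice
$\rho=b^2/(1+b^2)$ gives
$$\frac B{4\pi^2}\le\frac2{3\sqrt3}\Big(2+\frac{a^2}{b^2}\Big)\sqrt{1+\frac1{b^2}}
\le\frac{38\sqrt{13}}{81\sqrt3}<1.\qedhere$$
\end{proof}

The next lemmas bound from below the area $A$ of a conformal immersion
$f:M\to\Sp^n$ with $\av f=0$. The lattice vectors $e_1=(1,0)$, $e_2=(-a,-b)$ and
$e_3=(a-1,b)$ satisfy
$$e_1+e_2+e_3=0,\qquad\sum|e_i|^2=2S,\qquad|e_i|^2\le(1-r)S .$$
Any two of them, $e$ and $e'$, give $2\pi$-periodic coordinates
$(x,y)\mapsto(xe+ye')/2\pi$ on $M$. Write $f=\sum f_{jk}e^{i(jx+ky)}$, so that
$f_{00}=0$ and $\sum|f_{jk}|^2=1$. By conformality, $\|df(v)\|^2=A|v|^2/b$ for
every $v\in\R^2$. Applying this to $e$, $e'$ and $e+e'$, and putting
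$Q(j,k)=j^2+jk+k^2$, we obtain
\begin{equation}\label{GE}
G:=\frac{AS}{4\pi^2b}=\sum Q(j,k)|f_{jk}|^2,\qquad
E:=\sum j^2|f_{jk}|^2\le(1-r)G .
\end{equation}
The nonzero values of $Q$ are $1,3,4,7,\dots$ In particular $G\ge1$, which is the
inequality of Montiel and Ros \cite{MR}.

\begin{lemma}\label{S4}
If $f:M\to\Sp^4$ is a conformal immersion with $\av f=0$, then
$$G\ge g_4(r):=1+0.18\,r^2 .$$
\end{lemma}

\begin{proof}
The real functions whose frequencies satisfy $Q=1$ form a six-dimensional space
$\mathcal E=\mathcal E_1\oplus\mathcal E_2\oplus\mathcal E_3$, where $\mathcal E_i$
consists of those which are constant in the direction $e_i$. Write $f=p+q$, where
the components of $p$ lie in $\mathcal E$ and those of $q$ are orthogonal to
$\mathcal E$, and split $p=p_1+p_2+p_3$ accordingly. With $\delta=G-1$, we have
$\|q\|^2\le\delta/2$.

Take $e=e_i$ in \eqref{GE}. When $Q=1$, the number $Q-j^2$ equals $1$ on the
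frequencies of $\mathcal E_i$ and $0$ on the others. When $Q\ge3$, it is at most
$\frac43(Q-1)$, because $Q=3$ forces $j\ne0$. Hence
\begin{equation}\label{pi}
r\le rG\le G-E\le\|p_i\|^2+\tfrac43\delta\qquad(i=1,2,3).
\end{equation}

Since $f$ has only five components, some $\phi=\phi_1+\phi_2+\phi_3\in\mathcal E$
with $\|\phi\|=1$ is orthogonal to all of them. Consider
$$\psi=\sum_i\big(\phi_i^2-\|\phi_i\|^2\big)+\sum_{i<l}\phi_i\phi_l
=\frac12\Big(\phi^2+\sum_i\phi_i^2\Big)-1\ \ge\ -1 .$$
The six summands in the first expression have mean zero and pairwise disjoint sets
of frequencies. Thus $\av\psi=0$ and
$\|\psi\|^2=\frac12\sum\|\phi_i\|^4+\sum_{i<l}\|\phi_i\|^2\|\phi_l\|^2=\frac12$.
For the same reason, every $w=w_1+w_2+w_3\in\mathcal E$ satisfies
\begin{align*}
\av{\psi w^2}&=\sum_i\Big(\av{\phi_iw_i}^2-\tfrac12\|\phi_i\|^2\|w_i\|^2\Big)
+2\sum_{i<l}\av{\phi_iw_i}\av{\phi_lw_l}\\
&=\av{\phi w}^2-\tfrac12\sum_i\|\phi_i\|^2\|w_i\|^2 .
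\end{align*}
We apply this to the components of $p$ and use $|p|^2=1-2f\cdot q+|q|^2$:
$$\tfrac12\min_i\|p_i\|^2\le-\av{\psi|p|^2}=2\av{\psi\,f\cdot q}-\av{\psi|q|^2}
\le\sqrt2\,\|q\|+\|q\|^2\le\sqrt\delta+\tfrac12\delta .$$
With \eqref{pi}, this gives $r\le2\sqrt\delta+\frac73\delta$. If
$\delta<0.18\,r^2$, the right-hand side is less than $0.85\,r+0.42\,r^2\le r$, a
contradiction.
\end{proof}

In $\Sp^3$ we need to know that a closed spherical curve with small higher
harmonics stays in a cap around its mean value. The decimal numbers in the next two
lemmas are exact.

\begin{lemma}\label{curve}
Let $\sigma(x)=C+\sqrt2\sum_{j\ge1}(a_j\cos jx+b_j\sin jx)$ be a smooth closed
curve in a unit sphere, and let $w_j=|a_j|^2+|b_j|^2$. Every point $P$ of the
convex hull of $\sigma$ satisfies
$$0.845\,|C|^2\le C\cdot P+0.055+5.7\,w_2+\sum_{j\ge3}(1.75\,j^2+0.05)\,w_j .$$
\end{lemma}

\begin{proof}
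The inequality is affine in $P$, and translations of $x$ do not change $C$ or the
$w_j$. So we may assume $P=\sigma(0)$. Put
$T_j=a_j\cdot a_{j+1}+b_j\cdot b_{j+1}$. The identity
$\int_0^{2\pi}|\sigma|^2\cos x\,dx=0$ reads $\sqrt2\,C\cdot a_1+\sum_{j\ge1}T_j=0$.
Adding $1.1$ times this to $|C|^2-C\cdot P=-\sqrt2\sum_{j\ge1}C\cdot a_j$, we get
\begin{align*}
|C|^2-C\cdot P={}&0.1\sqrt2\,C\cdot a_1
+\big[(1.1\,a_1-\sqrt2\,C)\cdot a_2+1.1\,b_1\cdot b_2\big]\\
&-\sqrt2\sum_{j\ge3}C\cdot a_j+1.1\sum_{j\ge2}T_j .
\end{align*}
The bracket is at most
$$5.5\,w_2+\frac{|1.1\,a_1-\sqrt2\,C|^2+1.21\,|b_1|^2}{22}
=5.5\,w_2+0.055\,w_1+\frac{|C|^2}{11}-0.1\sqrt2\,C\cdot a_1 .$$
For the other terms we use
$$-\sqrt2\,C\cdot a_j\le\frac74(j^2-1)w_j+\frac{2|C|^2}{7(j^2-1)},\qquad
1.1\,T_j\le0.2\,w_j+1.6\,w_{j+1}.$$
Since $\sum_{j\ge3}(j^2-1)^{-1}=\frac5{12}$, $w_1\le1-|C|^2$ and
$\frac1{11}+\frac5{42}-0.055<0.155$, the lemma follows by summation.
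\end{proof}

\begin{lemma}\label{S3}
If $f:M\to\Sp^3$ is a conformal embedding with $\av f=0$, then
$$G\ge g_3(r):=\frac{0.956}{1-0.3456\,r}.$$
\end{lemma}

\begin{proof}
Let $\theta$ be the Seifert form of the torus $f(M)$. For $v,v'\in H_1(M,\Z)$,
$\theta(v,v')$ is the linking number of $v$ with $v'$ pushed off in the normal
direction, and $\theta(v,v')-\theta(v',v)$ is, up to sign, the intersection number.
Therefore
$$\theta(e_3,e_3)\equiv\theta(e_1,e_1)+\theta(e_2,e_2)+1\pmod 2,$$
and we may choose $e\in\{e_1,e_2,e_3\}$ with $\theta(e,e)\ne0$. In the
corresponding coordinates, the disjoint parallel curves $\sigma_y=f(\cdot,y)$ and
$\sigma_{y+\pi}$ have linking number $\theta(e,e)$. Their convex hulls in $\R^4$
have a common point $P$. Otherwise a hyperplane would separate the curves, which
would then lie in disjoint balls of $\Sp^3$.

Let $C(y)$ and $w_j(y)$ be the quantities attached to $\sigma_y$ in Lemma
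\ref{curve}, and let $C_+(y)=\frac12(C(y)+C(y+\pi))$. As $|P|\le1$, we have
$C_+\cdot P\le|C_+|\le4.8\,|C_+|^2+\frac5{96}$. We apply Lemma \ref{curve} to both
curves at the point $P$, take the half-sum, and average over $y$. Since
$0.055+\frac5{96}<0.1071$,
$$0.845\,\|C\|^2\le0.1071+4.8\,\|C_+\|^2+5.7\av{w_2}
+\sum_{j\ge3}(1.75\,j^2+0.05)\av{w_j}.$$
Now $1-E=\|C\|^2-\sum_{j\ge2}(j^2-1)\av{w_j}$, so
\begin{equation}\label{link}
0.845(1-E)\le0.1071+4.8\,\|C_+\|^2+3.165\av{w_2}
+\sum_{j\ge3}(0.905\,j^2+0.895)\av{w_j}.
\end{equation}
The frequencies of $C_+$ are of the form $(0,k)$ with $k$ even and nonzero, and
$Q(j,k)\ge\frac34j^2$ for all $(j,k)$. Thus \eqref{GE} gives
$$G-1\ge3\|C_+\|^2+\sum_{j\ge2}\big(\tfrac34j^2-1\big)\av{w_j}.$$
Since $3.165\le3.2$ and $0.905\,j^2+0.895\le1.2\,j^2-1.6$ for $j\ge3$, the
right-hand side of \eqref{link} is at most $0.1071+1.6\,(G-1)$. With $E\le(1-r)G$
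we obtain
$$(2.445-0.845\,r)\,G\ge2.3379 .$$
Division by $2.445$ gives the result.
\end{proof}

The results for tori rest on the following improvement of the inequality $B\le2W$,
which corresponds to the constant $2$ in place of $t_n$.

\begin{proposition}\label{key}
Let $n\in\{3,4\}$ and let $X:M\to N^n(c)$ be an immersed torus with $B>4\pi^2$.
Then $B\le8\pi^2/\sqrt3$ and
$$B-4\pi^2<t_n\,(W-2\pi^2).$$
\end{proposition}

\begin{proof}
By Lemma \ref{kang}, $U>1$ and $b<\frac32$. Put $\omega=\sqrt{U^2-1}$,
$s=a^2+b^2\in[1,4]$ and $z=(1+a)/b$. One checks that
$$\frac{a^2}{b^2}-\omega^2=\frac{(s-1)(4-s)}{9b^2}\ge0,\qquad
z+\frac1z-2U=\frac{(s-1)(1-2a)}{3b(1+a)}\ge0 .$$
The first relation gives $\omega\le a/b\le1/\sqrt3$. Hence $U\le2/\sqrt3$ and
$B\le8\pi^2/\sqrt3$. Next, $U>1$ means that $a^2>(b-1)(2-b)$. This excludes
$b>1+a$, which would give $a^2>a/2$. So $z\ge1$, and the second relation gives
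$z\ge U+\omega$. Since $S/b=3U-z$, we conclude that
\begin{equation}\label{red}
\frac Sb\le p:=2U-\omega,\qquad r\ge\frac\omega p .
\end{equation}

If $n=3$ and $X$ is not an embedding, then
$$\tfrac54(W-2\pi^2)\ge\tfrac54(8\pi-2\pi^2)>6.7>\tfrac{8\pi^2}{\sqrt3}-4\pi^2$$
and we are done. In the other cases, let $f$ be a conformal image of $X$ with
$\av f=0$. By \eqref{will}, \eqref{GE}, \eqref{red} and Lemmas \ref{S4} and
\ref{S3},
$$W\ge4\pi^2G/p,\qquad G\ge\max\{1,\,g_n(\omega/p)\}.$$
We regard $U=\sqrt{1+\omega^2}$ and $p$ as functions of $\omega$ and set
$Y_\tau=(U-1+\frac\tau2)\,p$. If $Y_\tau<\tau G$, then
$B-4\pi^2\le4\pi^2(U-1)<\tau(W-2\pi^2)$.

For $0<\omega\le\frac38$,
\begin{align*}
Y_{5/4}-\tfrac54&=\frac\omega{U+1}
\Big(\omega\big(2U+\tfrac54\big)-(U+1)\big(U-\tfrac38\big)\Big)\\
&\le\frac\omega{U+1}\Big(-U^2+\tfrac18U+\tfrac{27}{32}\Big)<0 .
\end{align*}
So $0<B-4\pi^2<\frac54(W-2\pi^2)$, which gives the result for both values of $n$.

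For $\frac38\le\omega\le1/\sqrt3$ we have $0.35<\omega/U\le\frac12$, $U<1.155$ and
$p\ge\sqrt3$. Hence
$$Y_\tau'=\frac{\omega p}U-\Big(U-1+\frac\tau2\Big)\Big(1-\frac{2\omega}U\Big)
>0.55-0.15\,\tau,\qquad
0<\Big(\frac\omega p\Big)'=\frac2{Up^2}\le\frac23 .$$
On $[0,\frac13]$ one has $0\le g_3'\le0.423$ and $0\le g_4'\le0.12$. Thus
$Y_{t_n}-t_n\,g_n(\omega/p)$ is increasing for $n=3$ and for $n=4$, and it suffices
to see that it is negative at $\omega=1/\sqrt3$. At that point $\omega/p=\frac13$
and $Y_\tau/\tau=\frac{2-\sqrt3}\tau+\frac{\sqrt3}2$, so that
$$Y_{t_3}/t_3<1.0804<g_3(\tfrac13),\qquad Y_{t_4}/t_4<1.02=g_4(\tfrac13).\qedhere$$
\end{proof}

\begin{proposition}\label{bound}
Let $0\le t<2$.
\begin{itemize}
\item[(i)] If $\gamma\ge2$ and $\kappa\alpha+\beta\ge2$, then $\F(X)<2\pi^2(2-t)$,
for any $n$.
\item[(ii)] If $\gamma=1$ and $n\in\{3,4\}$, then
$$\F(X)\le2\pi^2(2-t)+4\pi^2\Big(\frac2{\sqrt3}-1\Big)
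\max\Big\{0,\,1-\frac t{t_n}\Big\}.$$
For $t\ge t_n$, equality implies $W=2\pi^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $8\pi\alpha\ge2\pi(\pi-2)(2-t)$. By Lemmas \ref{basic} and \ref{genus},
$$\F(X)\le(2-t)\Big(\frac B2-2\pi(\pi-2)(\gamma-1)\Big)<2\pi^2(2-t).$$

(ii) By Lemma \ref{basic}, $\F(X)\le B-tW\le(2-t)B/2$. If $B\le4\pi^2$, this is at
most $2\pi^2(2-t)$, and for $t>0$ equality requires $2W=B=4\pi^2$. If $B>4\pi^2$,
Proposition \ref{key} gives $B-4\pi^2\le4\pi^2(\frac2{\sqrt3}-1)$ and
$$B-tW\le2\pi^2(2-t)+\Big(1-\frac t{t_n}\Big)(B-4\pi^2),$$
with strict inequality when $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cliff}]
The inequality is contained in Proposition \ref{bound}, and Clifford tori attain
it. Conversely, suppose that equality holds. Then $\gamma=1$, $W=2\pi^2$, and the
function $V$ of \eqref{V} has integral $4\pi^2$. Let $\tilde X$ be a conformal
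image of $X$ whose components are orthogonal to the first eigenfunction of
$L_{X,\alpha,\beta}$. Then
$$4\pi^2=\int_MV\le\int_M|d\tilde X|^2=2|\tilde X(M)|\le2W=4\pi^2 .$$
It follows that $\tilde X$ is minimal, that its components are second
eigenfunctions of $L_{X,\alpha,\beta}$, and that the induced metrics satisfy
$Vg_X=2g_{\tilde X}$. The operator $-\Delta_{\tilde X}-2$ thus has the same
quadratic form as $-\Delta_X-V$, whose index is one. So $\tilde X$ is a minimal
immersion by first nonconstant eigenfunctions. The only such tori are the Clifford
torus of a great $3$-sphere and the equilateral torus of a great $5$-sphere
\cite{MR,EI3}. As $n\le4$, $\tilde X$ is the former, and we may write
$g_{\tilde X}=\frac12(dx^2+dy^2)$.

The metric of $N^n(c)$, viewed as a domain of $\Sp^n$, is $\ell^{-2}$ times the
round one, where $\ell$ is the restriction of an affine function of $\R^{n+1}$.
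After a translation of $x$ and $y$, we have $\ell=\ell_0+\ell_1\cos x+\ell_2\cos y$
on $M$. Therefore
$$K_X=\ell\,\Delta_{\tilde X}\ell-|d\ell|_{\tilde X}^2
=-2\ell_0(\ell-\ell_0)-2\ell_1^2-2\ell_2^2-4\ell_1\ell_2\cos x\cos y .$$
We also have $V=2\ell^2$, and $|H_X|^2+c-K_X=\ell^2$ by the conformal invariance of
$(|H_X|^2+c-K_X)\,g_X$. By \eqref{V}, the function $(2-t)\ell^2-(t-2\alpha)K_X$ is
constant. Its coefficients of $\cos2x$ and $\cos2y$ are $\frac12(2-t)\ell_1^2$ and
$\frac12(2-t)\ell_2^2$, so $\ell_1=\ell_2=0$. Hence $\ell$ is constant on the great
$3$-sphere containing $\tilde X(M)$, and $X$ is a Clifford torus of $N^n(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Theorem \ref{small} and Corollary
\ref{cor}]
If $t\ge2$ and $\alpha\ge0$, Lemma \ref{basic} gives $\F(X)\le(2-t)W+8\pi\alpha$,
and \eqref{iso} follows from $W\ge4\pi$. Assume now that $0\le t<2$. In genus zero
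we have $B\le8\pi$ and $W\ge4\pi$, so \eqref{iso} holds. For $t>0$, equality forces
$W=4\pi$, which characterizes round spheres. These two cases are those of \cite{E}.

Let $\gamma\ge1$. Condition \eqref{cond} is equivalent to
$$2\pi^2(2-t)\le4\pi(2-t)+8\pi\alpha,$$
with the same case of equality. Theorem \ref{main} is therefore a consequence of
Theorem \ref{cliff}. Condition \eqref{cond2} implies \eqref{cond}, and it says
exactly that the bound in Proposition \ref{bound}\,(ii) is at most
$4\pi(2-t)+8\pi\alpha$. This proves Theorem \ref{small}.

Finally, let $\beta=0$, so that $t=4\alpha$. Condition \eqref{cond} becomes
$\alpha\ge\frac{\pi-2}{2(\pi-1)}$, and assertion iii) of the corollary follows from
Proposition \ref{bound}\,(i) and the first paragraph. Condition \eqref{cond2}
becomes
$$\alpha\ge\frac{\pi/\sqrt3-1}{\pi-1+\frac{2\pi}{t_n}\big(\frac2{\sqrt3}-1\big)} .$$
The right-hand side is $0.2787\ldots$ for $n=3$ and $0.3017\ldots$ for $n=4$. Since
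the values $\alpha\ge t_n/4$ are covered by Theorem \ref{main}, this proves i) and
ii).
\end{proof}

\end{document}
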